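\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\im}{\sqrt{-1}}
\newcommand{\om}{\omega}
\newcommand{\db}{\overline{\partial}}
\newcommand{\var}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\head}[1]{\medskip\noindent\textbf{\emph{#1}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ric}{Ric}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Berezin-Toeplitz expansions and the Bochner-Kodaira formula]
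{Berezin-Toeplitz expansions on K\"ahler manifolds\\ and the Bochner-Kodaira formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Ma and Marinescu on the kernel of a
Berezin-Toeplitz operator and on the composition of two such operators, with an
arbitrary twisting bundle. Both the existence of the expansions and the formulas
for their first three terms are proved. All the dependence on the symbols comes
from one recursion based on the Bochner-Kodaira formula. The rest is a Gaussian
integral that does not involve the symbols.
\end{abstract}

\maketitle
\setcounter{section}{-1}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{s0}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The first terms in the expansion of a Berezin-Toeplitz kernel carry geometric
information which is needed, for instance, to quantize the Hessian of the Mabuchi
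energy \cite{Fine}. They were determined by Ma and Marinescu \cite{MM12} through a
long calculation. The purpose of this paper is to derive their three main theorems
from scratch by a short argument. For general background, see \cite{MM07}.

We work on a compact K\"ahler manifold $(X,\om,J)$ of complex dimension $n$, with
metric $g^{TX}=\om(\cdot,J\cdot)$ and volume form $dv_X=\om^n/n!$. Let $L$ and $E$
be Hermitian holomorphic bundles on $X$, with Chern connections $\nabla^L,\nabla^E$
and curvatures $R^L,R^E$. We require that $L$ have rank one and that
\begin{equation}\label{e:preq}
\om=\frac{\im}{2\pi}R^L .
\end{equation}
Write $P_p$ for the orthogonal projection of $L^2(X,L^p\otimes E)$ onto the space
$H^0(X,L^p\otimes E)$ of holomorphic sections. The \emph{Berezin-Toeplitz operator}
with symbol $f\in\cC^\infty(X,\End(E))$ is
\[
T_{f,p}=P_p\,f\,P_p .
\]
Kernels are taken with respect to $dv_X$. On the diagonal they are sections of
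$\End(E)$.

The statements involve the following objects, for which we keep the notation of
\cite{MM12}. The Levi-Civita connection has curvature $R^{TX}$, Ricci curvature
$\ric$ and scalar curvature $\br$, and $\ric_\om=\ric(J\cdot,\cdot)$. Its components
of type $(1,0)$ and $(0,1)$ on $T^*X$ are $D^{1,0}$ and $D^{0,1}$. On $\End(E)$-valued
forms we write $\nabla^E=\nabla^{1,0}+\db^E$, and a star denotes the formal adjoint.
The nonnegative Bochner Laplacians on functions and on $\End(E)$ are $\Delta$ and
$\Delta^E$. The metric is extended $\C$-bilinearly to a pairing
$\langle\cdot,\cdot\rangle$ of forms and tensors, and
$\langle\alpha\otimes f,\alpha'\otimes g\rangle_\om=\langle\alpha,\alpha'\rangle fg$
for $f,g\in\End(E)$. Put $R^E_\Lambda=\langle R^E,\om\rangle_\om$ and, in an
orthonormal frame $\{e_i\}$ of $TX$,
\[
|\ric_\om|^2=\sum_{i<j}\ric_\om(e_i,e_j)^2,\qquad
|R^{TX}|^2=\sum_{i<j}\sum_{k<l}\langle R^{TX}(e_i,e_j)e_k,e_l\rangle^2 .
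\]
Define $\bb_1,\bb_2\in\cC^\infty(X,\End(E))$ by
\begin{equation}\label{e:b12}
\begin{split}
\bb_1={}&\frac{\br}{8\pi}+\frac{\im}{2\pi}R^E_\Lambda,\\
\pi^2\bb_2={}&-\frac{\Delta\br}{48}+\frac{|R^{TX}|^2}{96}-\frac{|\ric_\om|^2}{24}
+\frac{\br^2}{128}\\
&+\frac{\im}{32}\Big(2\br R^E_\Lambda-4\langle\ric_\om,R^E\rangle_\om
+\Delta^ER^E_\Lambda\Big)\\
&-\frac18(R^E_\Lambda)^2+\frac18\langle R^E,R^E\rangle_\om
+\frac3{16}\db^{E*}\nabla^{1,0*}R^E .
\end{split}
\end{equation}
For smooth sections $\Theta_p$, $A_r$ of $\End(E)$, the notation
$\Theta_p\sim\sum_rA_r\,p^{n-r}$ means that
\begin{equation}\label{e:exp}
\Big|\Theta_p-\sum_{r=0}^kA_r\,p^{n-r}\Big|_{\cC^l(X)}\leqslant C_{k,l}\,p^{n-k-1}
\qquad\text{for all }k,l\in\N,\ p\geqslant1 .
\end{equation}
Here are Theorems 0.1--0.3 of \cite{MM12}.

\begin{thm}\label{t:1}
Let $f\in\cC^\infty(X,\End(E))$. There are $\bb_{r,f}\in\cC^\infty(X,\End(E))$ such
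that $T_{f,p}(x,x)\sim\sum_r\bb_{r,f}\,p^{n-r}$. The first two are
\begin{equation}\label{e:b1f}
\bb_{0,f}=f,\qquad
\bb_{1,f}=\frac{\br}{8\pi}f+\frac{\im}{4\pi}\big(R^E_\Lambda f+fR^E_\Lambda\big)
-\frac1{4\pi}\Delta^Ef .
\end{equation}
For a scalar symbol $f\in\cC^\infty(X)$, the third is given by
\begin{equation}\label{e:b2f}
\begin{split}
\pi^2\bb_{2,f}={}&\pi^2\bb_2f+\frac1{32}\Delta^2f-\frac1{32}\br\Delta f
-\frac{\im}8\langle\ric_\om,\partial\db f\rangle\\
&-\frac{\im}8(\Delta f)R^E_\Lambda+\frac14\langle\partial\db f,R^E\rangle_\om\\
&+\frac1{24}\Big(\im\langle df,\nabla^ER^E_\Lambda\rangle_\om
+\langle\partial f,\nabla^{1,0*}R^E\rangle_\om
-\langle\db f,\db^{E*}R^E\rangle_\om\Big).
\end{split}
\end{equation}
\end{thm}

\begin{thm}\label{t:2}
Let $f,g\in\cC^\infty(X,\End(E))$. There are $\bb_{r,f,g}\in\cC^\infty(X,\End(E))$
such that $(T_{f,p}T_{g,p})(x,x)\sim\sum_r\bb_{r,f,g}\,p^{n-r}$. One has
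$\bb_{0,f,g}=fg$ and
\begin{equation}\label{e:b1fg}
\begin{split}
\bb_{1,f,g}={}&\frac{\br}{8\pi}fg+\frac{\im}{4\pi}\big(R^E_\Lambda fg+fgR^E_\Lambda\big)\\
&-\frac1{4\pi}\big(f\Delta^Eg+(\Delta^Ef)g\big)
+\frac1{2\pi}\langle\db^Ef,\nabla^{1,0}g\rangle_\om .
\end{split}
\end{equation}
For scalar symbols,
\begin{equation}\label{e:b2fg}
\begin{split}
\bb_{2,f,g}={}&f\bb_{2,g}+g\bb_{2,f}-fg\bb_2
+\frac1{\pi^2}\Big\{-\frac18\langle\db f,\partial\Delta g\rangle
-\frac18\langle\db\Delta f,\partial g\rangle
+\frac\pi2\langle\db f,\partial g\rangle\bb_1\\
&-\frac14\langle\db f\wedge\partial g,R^E\rangle_\om+\frac1{16}\Delta f\,\Delta g
+\frac18\langle D^{0,1}\db f,D^{1,0}\partial g\rangle\Big\}.
\end{split}
\end{equation}
\end{thm}

\begin{thm}\label{t:3}
There are bidifferential operators $C_r$ such that, for all
$f,g\in\cC^\infty(X,\End(E))$ and $k\in\N$, one has in operator norm
\begin{equation}\label{e:prod}
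\Big\|T_{f,p}T_{g,p}-\sum_{r=0}^kp^{-r}T_{C_r(f,g),p}\Big\|\leqslant c_k\,p^{-k-1}.
\end{equation}
They satisfy $C_0(f,g)=fg$ and
\begin{equation}\label{e:C12}
C_1(f,g)=-\frac1{2\pi}\langle\nabla^{1,0}f,\db^Eg\rangle_\om,\qquad
C_2(f,g)=\bb_{2,f,g}-\bb_{2,fg}-\bb_{1,C_1(f,g)} .
\end{equation}
For scalar symbols,
\begin{equation}\label{e:C2}
C_2(f,g)=\frac1{8\pi^2}\langle D^{1,0}\partial f,D^{0,1}\db g\rangle
+\frac{\im}{4\pi^2}\langle\ric_\om,\partial f\wedge\db g\rangle
-\frac1{4\pi^2}\langle\partial f\wedge\db g,R^E\rangle_\om .
\end{equation}
\end{thm}

The case $f=1$ of Theorem \ref{t:1} is the Bergman kernel expansion of Tian
\cite{Tian}, Catlin \cite{Catlin} and Zelditch \cite{Zelditch}. Its coefficients
$\bb_1,\bb_2$ were found by Lu \cite{Lu}; for the twisted case see L.~Wang
\cite{LWang} and X.~Wang \cite{XWang}. The expansion \eqref{e:prod} is due to
Bordemann, Meinrenken and Schlichenmaier \cite{BMS,Schl} for $E=\C$, and to Ma and
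Marinescu \cite{MM08} in general.

The proof in \cite{MM12} starts from the off-diagonal expansion of Dai, Liu and Ma
\cite{DLM}. It requires the Taylor expansion of the rescaled Kodaira Laplacian to
order four, followed by resolvent and kernel computations. Hsiao \cite{Hsiao} gave
a second derivation of the coefficients, without twisting bundle. He quotes the
existence of the expansions and applies the complex stationary phase formula to
each kernel. Further approaches for scalar symbols are the graph formulas of Xu
\cite{Xu} and the scaling and stationary phase method of Tsai \cite{Tsai}.

Our proof rests on two observations. First, the Kodaira Laplacian on $(0,1)$-forms
is diagonal, to leading order in $p$, on a suitable family of forms built from a
holomorphic section. Inverting it gives an expansion
\[
T_{f,p}=f+(2\pi p)^{-1}\mT_1(f)+(2\pi p)^{-2}\mT_2(f)+\cdots
\qquad\text{on }H^0(X,L^p\otimes E),
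\]
in which the $\mT_r(f)$ are differential operators containing only derivatives of
type $(1,0)$. Second, such operators commute with the restriction of a kernel to
the diagonal. So $T_{f,p}(x,x)$ is obtained by applying this series to $P_p(x,x)$,
and $(T_{f,p}T_{g,p})(x,x)$ by applying it to $T_{g,p}(x,x)$. Theorem \ref{t:3}
follows by integration by parts. No symbol is ever expanded in coordinates, and no
off-diagonal expansion or stationary phase formula is needed. We also prove the
expansion of $P_p(x,x)$. The only analytic facts taken for granted are the Hodge
decomposition, Cauchy's estimates and the Sobolev inequalities.

Several ingredients have antecedents. Adachi, Ishiki and Kanno \cite{AIK}, in a line
of work going back to Hawkins \cite{Hawkins}, express $1-P_p$ through the inverse of
a Dirac operator. They iterate to second order and obtain $C_2$ for bundle-valued
symbols, appealing to the Bergman kernel expansion for the existence of an expansion
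in integer powers. This is the closest precedent for Section \ref{s2}. The principle
that Toeplitz operators act asymptotically as holomorphic differential operators is
not new either. Its formal version underlies Karabegov's star products \cite{Kar},
and it is developed with Fedosov's methods by Chan, Leung and Li \cite{CLL} and in
their work with Yau \cite{CLLY}. The integration by parts is that of Tuynman
\cite{Tuynman}. Section \ref{s3} is a condensed form of the local reproducing kernel
method of Berman, Berndtsson and Sj\"ostrand \cite{BBS}, in the Bargmann-Fock version
of Hezari, Kelleher, Seto and Xu \cite{HKSX}. As in \cite{Lu}, $\bb_2$ is evaluated
in Bochner coordinates. Our contribution is the recursion of Theorem \ref{t:diff},
which is valid to all orders with no input from the Bergman kernel, and its use
through Lemma \ref{l:diag} to obtain the three theorems together.

Section \ref{s1} contains the index calculus and three standard estimates. The
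operators $\mT_r(f)$ are constructed in Section \ref{s2}, and the Bergman kernel is
treated in Section \ref{s3}. Theorems \ref{t:1}--\ref{t:3} are deduced in Section
\ref{s4}.

Repeated indices are summed from $1$ to $n$. Constants are independent of $p$ and of
the point of $X$. We may assume that $p$ is large, since finitely many values of $p$
affect only the constants in \eqref{e:exp} and \eqref{e:prod}. Throughout,
\[
\lambda=2\pi p,\qquad t=\lambda^{-1/2}.
\]

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Covariant calculus on $L^p\otimes E$}\label{s1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we translate the notation of the Introduction into components and
collect the estimates needed later.

\head{Components.}
Let $\{w_j\}$ be a local orthonormal frame of $T^{(1,0)}X$. An index $j$ or $\bar j$
denotes evaluation on $w_j$ or $\overline w_j$. We write $\nabla$ for the induced
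connection on any tensor bundle. Iterated derivatives are tensorial: for example,
$\nabla_j\nabla_{\bar k}u=(\nabla\nabla u)(w_j,\overline w_k)$. For symbols we
abbreviate $f_j=\nabla_jf$, $f_{\bar j\bar k}=\nabla_{\bar j}\nabla_{\bar k}f$, and
so on. Set
\begin{gather*}
F_{j\bar k}=R^E(w_j,\overline w_k),\qquad
R_{j\bar kl\bar m}=\langle R^{TX}(w_j,\overline w_k)w_l,\overline w_m\rangle,\qquad
\rho_{j\bar k}=R_{j\bar kl\bar l},\\
F=F_{j\bar j},\qquad\sigma=\rho_{j\bar j},\qquad
S_{j\bar k}=F_{j\bar k}+\rho_{j\bar k},\qquad\cD=\nabla_j\nabla_{\bar j}.
\end{gather*}
Let $|R|^2$ and $|\rho|^2$ be the sums of the squared moduli of the components.

All curvatures are of type $(1,1)$. Hence the $\nabla_j$ commute with each other,
and so do the $\nabla_{\bar k}$. By \eqref{e:preq}, on tensors with values in
$L^p\otimes E$,
\begin{equation}\label{e:comm}
[\nabla_j,\nabla_{\bar k}]=\lambda\,\delta_{jk}
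+\big(\text{action of $R^E$ and $R^{TX}$}\big),
\end{equation}
and the last term does not depend on $p$. For a $(0,1)$-form $\eta$ with values in
$L^p\otimes E$ and a scalar function $f$, the Ricci identity reads
\begin{equation}\label{e:ricci}
[\nabla_j,\nabla_{\bar k}]\eta_{\bar j}=\lambda\eta_{\bar k}+S_{j\bar k}\eta_{\bar j},
\qquad
\nabla_jf_{\bar j\bar k}=(\cD f)_{\bar k}+\rho_{j\bar k}f_{\bar j}.
\end{equation}
The Bianchi identity gives
\begin{equation}\label{e:bianchi}
\nabla_kF_{j\bar k}=\nabla_jF,\qquad\nabla_{\bar j}F_{j\bar k}=\nabla_{\bar k}F,\qquad
\nabla_k\rho_{j\bar k}=\nabla_j\sigma .
\end{equation}

The pairing $\langle\alpha,\alpha'\rangle_\om$ equals
$\alpha_j\alpha'_{\bar j}+\alpha_{\bar j}\alpha'_j$ on $1$-forms and
$-\alpha_{j\bar k}\alpha'_{k\bar j}$ on $(1,1)$-forms. Likewise
$\langle D^{1,0}\partial f,D^{0,1}\db g\rangle=f_{jk}g_{\bar j\bar k}$. The remaining
entries of the dictionary are
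\begin{equation}\label{e:dict}
\begin{gathered}
\br=2\sigma,\qquad(\ric_\om)_{j\bar k}=\im\rho_{j\bar k},\qquad
|\ric_\om|^2=|\rho|^2,\qquad|R^{TX}|^2=|R|^2,\\
\im R^E_\Lambda=F,\qquad\Delta^Ef=-2\cD f+[F,f],\\
\nabla^{1,0*}R^E=-\db^EF,\qquad\db^{E*}R^E=\nabla^{1,0}F,\qquad
\db^{E*}\nabla^{1,0*}R^E=\cD F,
\end{gathered}
\end{equation}
where the last line uses \eqref{e:bianchi}. In particular, the last line of
\eqref{e:b2f} is identically zero. The definition \eqref{e:b12} becomes
\begin{equation}\label{e:beta}
\begin{split}
\beta_1&:=2\pi\bb_1=\tfrac12\sigma+F,\\
\beta_2&:=4\pi^2\bb_2=\tfrac12\beta_1^2-\tfrac12S_{j\bar k}F_{k\bar j}
+\tfrac1{24}\big(|R|^2-4|\rho|^2\big)+\cD\big(\tfrac13\sigma+\tfrac12F\big).
\end{split}
\end{equation}

\head{The Bochner-Kodaira formula.}
On $(0,1)$-forms with values in $L^p\otimes E$ we have
$\db^*\eta=-\nabla_j\eta_{\bar j}$ and
$(\db^*\db\eta)_{\bar k}=-\nabla_j(\nabla_{\bar j}\eta_{\bar k}-\nabla_{\bar k}\eta_{\bar j})$.
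By \eqref{e:ricci}, the Kodaira Laplacian $\Box=\db\,\db^*+\db^*\db$ is therefore
\begin{equation}\label{e:BK}
(\Box\eta)_{\bar k}=-\nabla_j\nabla_{\bar j}\eta_{\bar k}+\lambda\eta_{\bar k}
+S_{j\bar k}\eta_{\bar j}.
\end{equation}

\begin{lemma}\label{l:hodge}
For large $p$, every smooth section $u$ of $L^p\otimes E$ and every smooth
$(0,1)$-form $\eta$ with values in $L^p\otimes E$ satisfy
\[
\norm{P_pu-u+\db^*\eta}_{L^2}\leqslant p^{-1/2}\norm{\db u-\Box\eta}_{L^2}.
\]
\end{lemma}

\begin{proof}
The operator $-\nabla_j\nabla_{\bar j}$ is nonnegative, so $\Box\geqslant p$ on
$(0,1)$-forms for large $p$. By the Hodge decomposition,
$u-P_pu=\db^*\Box^{-1}\db u$. Thus $u-P_pu-\db^*\eta=\db^*\Box^{-1}\xi$ with
$\xi=\db u-\Box\eta$. Finally,
$\norm{\db^*\Box^{-1}\xi}^2_{L^2}\leqslant\langle\xi,\Box^{-1}\xi\rangle_{L^2}
\leqslant p^{-1}\norm\xi^2_{L^2}$.
\end{proof}

\head{Adapted charts.}
An \emph{adapted chart} at $x\in X$ consists of holomorphic coordinates $z$,
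$|z|<\var$, centered at $x$, and holomorphic frames of $L$ and $E$, with the
following properties. The frame of $L$ has squared norm $e^{-2\pi\varphi}$, where
\[
\varphi=|z|^2+\psi,\qquad\psi=O(|z|^3),\qquad|\psi|\leqslant|z|^2/4 .
\]
The metric of $E$ is $|u|^2=u^*hu$ with $h(0)=1$. Then
$\om=\im\,\partial\db\varphi$, and the $\partial/\partial z_j$ are orthonormal at
$x$.

Any chart with frames can be adapted to $x$ by an affine change of coordinates, a
constant change of the frame of $E$, and multiplication of the frame of $L$ by the
exponential of a holomorphic quadratic polynomial. So adapted charts can be chosen
to depend smoothly on $x$ locally, with a fixed $\var$ and uniform bounds on all
derivatives.

\begin{lemma}\label{l:cauchy}
If a section $s$ of $L^p\otimes E$ is holomorphic on the ball $|z|<\var/2$ around
$x$, then
\begin{equation}\label{e:cauchy}
|\nabla^ks(x)|\leqslant C_k\,p^{(n+k)/2}\norm s_{L^2}.
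\end{equation}
Every operator $A=P_pAP_p$ satisfies
$|A(x,x)|_{\cC^k(X)}\leqslant C_k\,p^{n+k/2}\norm A$. In particular,
$\dim H^0(X,L^p\otimes E)\leqslant Cp^n$.
\end{lemma}

\begin{proof}
Put $z=t\zeta$. On $|\zeta|\leqslant1$ the weight $e^{-\lambda\varphi}h$ is bounded
above and below. The connection forms in the variable $\zeta$ are bounded with all
their derivatives, uniformly in $p$. So \eqref{e:cauchy} is Cauchy's estimate on the
unit ball.

Let $\{s_a\}$ be an orthonormal basis of $H^0(X,L^p\otimes E)$. Then
\begin{equation}\label{e:kernel}
A(x,x)=\sum_a(As_a)(x)\,s_a(x)^*.
\end{equation}
A derivative of order $k$ of this expression is a sum of terms
$\epsilon_iA\epsilon_{k-i}^*$, where $\epsilon_i$ sends a holomorphic section to a
component of its $i$-th derivative at $x$. By \eqref{e:cauchy},
$\norm{\epsilon_i}\leqslant Cp^{(n+i)/2}$. For the last assertion, integrate the
trace of $P_p(x,x)$.
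\end{proof}

\begin{lemma}\label{l:interp}
Let $\Theta_p,A_r\in\cC^\infty(X,\End(E))$. Assume that each $\cC^l$ norm of
$\Theta_p$ grows at most polynomially in $p$, and that \eqref{e:exp} holds for all
$k$ with the $L^2$ norm in place of the $\cC^l$ norm. Then
$\Theta_p\sim\sum_rA_r\,p^{n-r}$.
\end{lemma}

\begin{proof}
Let $U_N=\Theta_p-\sum_{r<N}A_rp^{n-r}$. For each $l$, the Sobolev norm
$\norm{U_N}_{H^{2l}}$ is $O(p^M)$ with $M$ independent of $N$. Hence
$\norm{U_N}_{H^l}^2\leqslant C\norm{U_N}_{L^2}\norm{U_N}_{H^{2l}}=O(p^{n-N+M})$.
Given $k$, take $N$ so large that $\norm{U_N}_{H^l}=O(p^{n-k-1})$. The terms with
$k<r<N$ are also $O(p^{n-k-1})$. Since $l$ is arbitrary, the Sobolev embedding gives
\eqref{e:exp}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Expansion of Berezin-Toeplitz operators in differential operators}\label{s2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

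We now compute $P_p(gs)$ for a holomorphic section $s$, and then pass to kernels.

\begin{thm}\label{t:diff}
For $g\in\cC^\infty(X,\End(E))$ there are operators
\begin{equation}\label{e:Tr}
\mT_0(g)u=gu,\qquad
\mT_r(g)u=\sum_{m=1}^r\nabla_{j_1}\cdots\nabla_{j_m}
\big(a^{r,m}_{\bar j_1\dots\bar j_m}u\big)\quad(r\geqslant1),
\end{equation}
such that for all $N\geqslant1$ and $s\in H^0(X,L^p\otimes E)$,
\begin{equation}\label{e:diff}
\Big\|T_{g,p}s-\sum_{r=0}^N\lambda^{-r}\mT_r(g)s\Big\|_{L^2}
\leqslant C_N\,p^{(n-N)/2}\norm s_{L^2}.
\end{equation}
Each $a^{r,m}$ is an $\End(E)$-valued tensor, obtained from $g$ by a linear
differential operator independent of $p$. Explicitly,
\begin{equation}\label{e:T12}
\mT_1(g)u=\nabla_k(g_{\bar k}u),\qquad
\mT_2(g)u=\tfrac12\nabla_k\nabla_j(g_{\bar j\bar k}u)
-\nabla_k(S_{j\bar k}g_{\bar j}u).
\end{equation}
\end{thm}

\begin{proof}
Let $\cA_m$ be the space of smooth sections of
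$(T^{*(0,1)}X)^{\otimes(m+1)}\otimes\End(E)$. For $a\in\cA_m$ define a $(0,1)$-form
$[a]s$ by
\[
([a]s)_{\bar k}=\nabla_{j_1}\cdots\nabla_{j_m}
\big(a_{\bar j_1\dots\bar j_m\bar k}\,s\big),
\]
and extend this linearly to $\cA=\bigoplus_m\cA_m$. Let $M$ be the operator on $\cA$
that multiplies $\cA_m$ by $m+1$. We claim that, for holomorphic $s$,
\begin{equation}\label{e:key}
\Box\,[a]s=\lambda\,[Ma]s+[Ka]s,
\end{equation}
where $K$ is a linear differential operator, independent of $p$, that maps $\cA_m$
to $\cA_0\oplus\dots\oplus\cA_{m+1}$.

To prove this, let $a\in\cA_m$ and apply \eqref{e:BK}. In the term
$-\nabla_l\nabla_{\bar l}\nabla_{j_1}\cdots\nabla_{j_m}(as)$, move $\nabla_{\bar l}$
to the right. This takes $m$ commutations. In the $i$-th one, the part
$\lambda\delta_{j_il}$ of \eqref{e:comm} contributes $\lambda[a]s$, because
derivatives of type $(1,0)$ commute. Together with the term $\lambda\eta$ of
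\eqref{e:BK}, this gives $(m+1)\lambda[a]s$.

What remains are the curvature terms and the term in which $\nabla_{\bar l}$ reaches
$a$; recall that $\nabla_{\bar l}s=0$. These terms have coefficients independent of
$p$. They contain at most $m+1$ derivatives of $s$, all of type $(1,0)$. The Leibniz
rule $c\nabla_ju=\nabla_j(cu)-(\nabla_jc)u$ puts their sum in the form $[Ka]s$. This
proves \eqref{e:key}. For $a\in\cA_0$ there is no commutation to perform, and
\begin{equation}\label{e:K0}
Ka=\big(S_{j\bar k}a_{\bar j}\,,\;-\nabla_{\bar j}a_{\bar k}\big)\in\cA_0\oplus\cA_1 .
\end{equation}

Now define
\begin{equation}\label{e:rec}
a^1=\db^Eg\in\cA_0,\qquad a^{r+1}=-M^{-1}Ka^r\in\cA_0\oplus\dots\oplus\cA_r,
\end{equation}
and put $\eta=\sum_{r=1}^N\lambda^{-r}[a^r]s$. By \eqref{e:key} the sum $\Box\eta$
telescopes. Since $[Ma^1]s=\db(gs)$, we get
\[
\Box\eta=\db(gs)+\lambda^{-N}[Ka^N]s .
\]
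The last term involves at most $N$ derivatives of $s$. By \eqref{e:cauchy} its norm
is at most $Cp^{(n-N)/2}\norm s_{L^2}$. Lemma \ref{l:hodge} with $u=gs$ now gives
\eqref{e:diff}, with
\[
\mT_r(g)s=-\db^*[a^r]s=\nabla_k([a^r]s)_{\bar k}.
\]
By \eqref{e:K0},
$a^2=\big(-S_{j\bar k}g_{\bar j}\,,\,\tfrac12g_{\bar j\bar k}\big)$, which yields
\eqref{e:T12}.
\end{proof}

Formula \eqref{e:Tr} also makes sense when $u$ is a section of $\End(E)$, with the
coefficients acting by left multiplication. We use the same notation in that case.

\begin{lemma}\label{l:diag}
Let $A_p=P_pA_pP_p$ be operators of uniformly bounded norm, and suppose that
$A_p(x,x)\sim p^n\sum_r\lambda^{-r}\alpha_r$. Then for $f\in\cC^\infty(X,\End(E))$,
\begin{equation}\label{e:diag}
(T_{f,p}A_p)(x,x)\sim p^n\sum_r\lambda^{-r}\sum_{i=0}^r\mT_i(f)\,\alpha_{r-i}.
\end{equation}
\end{lemma}

\begin{proof}
If $s$ is holomorphic, then $\nabla_j(s^*)=(\nabla_{\bar j}s)^*=0$. Hence
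$\mT_i(f)(u\,s^*)=(\mT_i(f)u)\,s^*$ for every section $u$ of $L^p\otimes E$. By
\eqref{e:kernel},
\[
(T_{f,p}A_p)(x,x)-\sum_{i=0}^N\lambda^{-i}\mT_i(f)\big(A_p(x,x)\big)
=\sum_a\Big(T_{f,p}A_ps_a-\sum_{i=0}^N\lambda^{-i}\mT_i(f)A_ps_a\Big)s_a^* .
\]
The sum over $a$ has $O(p^n)$ terms, and $\sup|s_a|=O(p^{n/2})$. By \eqref{e:diff},
the right side is therefore $O(p^{2n-N/2})$ in $L^2$. The expansion of $A_p(x,x)$ may
be differentiated term by term, and $N$ is arbitrary. So \eqref{e:diag} holds in
$L^2$ to all orders. Lemmas \ref{l:cauchy} and \ref{l:interp} upgrade it to every
$\cC^l$ norm.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Expansion of the Bergman kernel}\label{s3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

To start using Lemma \ref{l:diag} we need its hypothesis for $A_p=P_p$.

\begin{thm}\label{t:berg}
We have $P_p(x,x)\sim p^n\sum_r\lambda^{-r}\beta_r$, where $\beta_0=1$ and
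$\beta_1,\beta_2$ are given by \eqref{e:beta}.
\end{thm}

Existence is proved in Section \ref{s3.1}, and the coefficients are computed in
Section \ref{s3.2}.

\subsection{Existence of the expansion}\label{s3.1}

Take an adapted chart at $x$ and put $z=t\zeta$. Let
$d\gamma=\pi^{-n}e^{-|\zeta|^2}dV(\zeta)$ be the standard Gaussian measure on
$\C^n$, and let $\nu=\log\det(\partial^2\varphi/\partial z_j\partial\bar z_k)$. If
two sections $s',s$ are represented by vectors $u'(\zeta),u(\zeta)$, the contribution
of the chart to $\langle s',s\rangle_{L^2}$ is
\begin{equation}\label{e:W}
p^{-n}\int_{|\zeta|<\var/t}u^*Wu'\,d\gamma,\qquad
W=h(t\zeta)\exp\big(\nu(t\zeta)-t^{-2}\psi(t\zeta)\big).
\end{equation}
On this domain $|t^{-2}\psi(t\zeta)|\leqslant|\zeta|^2/4$. For $i\geqslant1$, the
$i$-th derivative of $t^{-2}\psi(t\zeta)$ in $t$ is $O(|\zeta|^{i+2})$. So
$W\geqslant c\,e^{-|\zeta|^2/4}$, and Taylor's formula in $t$ gives
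\begin{equation}\label{e:Wexp}
W=\sum_{i<N}t^iW_i+O\big(t^N(1+|\zeta|)^{3N}e^{|\zeta|^2/4}\big).
\end{equation}
Here $W_0=1$, and $W_i$ is a matrix polynomial in $\zeta,\bar\zeta$ with the parity
of $i$.

Write $\partial_j=\partial/\partial\zeta_j$. Define a linear map $\Pi$ from
polynomials in $\zeta,\bar\zeta$ to holomorphic polynomials by
$\Pi(\bar\zeta^{\mu}\zeta^{\kappa})=\partial^{\mu}\zeta^{\kappa}$. It preserves
parity. By induction on the degree in $\bar\zeta$, every polynomial $G$ can be
written as
\begin{equation}\label{e:Pi}
G=\Pi G+(\bar\zeta_j-\partial_j)G_j
\end{equation}
with polynomials $G_j$. Moreover,
\begin{equation}\label{e:exact}
e^{-|\zeta|^2}(\bar\zeta_j-\partial_j)G_j=-\partial_j\big(e^{-|\zeta|^2}G_j\big).
\end{equation}
It follows that $(\Pi G)(0)=\int G\,d\gamma=:\mI(G)$. Define holomorphic matrix
polynomials by
\begin{equation}\label{e:Q}
Q_0=1,\qquad Q_k=-\sum_{i=1}^k\Pi(W_iQ_{k-i}).
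\end{equation}
Then $Q_k$ has the parity of $k$, so $Q_k(0)=0$ for odd $k$.

Fix $N$ and set $Q=\sum_{k<N}t^kQ_k$. We shall prove that, uniformly in $x$,
\begin{equation}\label{e:point}
P_p(x,x)=p^n\big(Q(0)+O(t^N)\big).
\end{equation}
Let $\chi$ be a radial cut-off function, compactly supported in $|z|<\var$ and equal
to $1$ on $|z|\leqslant\var/2$. For a unit vector $v$, let $s_v$ be the smooth
section represented by $\chi Qv$. Let $s\in H^0(X,L^p\otimes E)$ be represented by
$u$.

Call a function \emph{negligible} if it is bounded by
$Ct^N(1+|\zeta|)^Ce^{|\zeta|^2/4}$ on $|\zeta|<\var/t$. The lower bound for $W$ gives
$\int|u|^2e^{-|\zeta|^2/4}d\gamma\leqslant Cp^n\norm s_{L^2}^2$ over this domain. By
the Cauchy-Schwarz inequality, the integral of $u^*$ against a negligible function
is then $O(t^Np^{n/2}\norm s_{L^2})$.

By \eqref{e:Wexp}, \eqref{e:Pi} and \eqref{e:Q},
\[
WQ=1+(\bar\zeta_j-\partial_j)G_j+(\text{negligible}),
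\]
where the $G_j$ are polynomials in $t,\zeta,\bar\zeta$. Since $\partial_ju^*=0$,
formula \eqref{e:exact} and integration by parts give
\[
\int\chi u^*(\bar\zeta_j-\partial_j)G_j\,d\gamma=\int u^*(\partial_j\chi)G_j\,d\gamma .
\]
The function $(\partial_j\chi)G_j$ is negligible, because $t|\zeta|\geqslant\var/2$
on its support. By the mean value property,
$\int\chi u^*d\gamma=u(0)^*\int\chi\,d\gamma=u(0)^*(1+O(t^N))$. Using
\eqref{e:cauchy} to bound $u(0)$, we conclude that
\[
p^n\langle s_v,s\rangle_{L^2}=u(0)^*v+O\big(t^Np^{n/2}\norm s_{L^2}\big).
\]
Now $u(0)^*v=\langle P_p(\cdot,x)v,s\rangle_{L^2}$ and $s$ is arbitrary, so
\[
\norm{p^nP_ps_v-P_p(\cdot,x)v}_{L^2}=O(t^Np^{n/2}).
\]

The form $\db s_v$ is supported where $|z|\geqslant\var/2$, so its norm is
$O(e^{-cp})$. By Lemma \ref{l:hodge} with $\eta=0$, the same holds for
$s_v-P_ps_v$. Thus $p^ns_v-P_p(\cdot,x)v$ has norm $O(t^Np^{n/2})$. It is holomorphic
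on $|z|<\var/2$, and \eqref{e:cauchy} at $x$ gives \eqref{e:point}.

Hence $P_p(x,x)$ has a uniform expansion with coefficients $\beta_r(x)=Q_{2r}(0)$.
These do not depend on the chart, by uniqueness of asymptotic expansions. They are
smooth, because the chart can be chosen smoothly in $x$. By Lemmas \ref{l:cauchy}
and \ref{l:interp}, the expansion holds in every $\cC^l$ norm.

\subsection{Evaluation of $\beta_1$ and $\beta_2$}\label{s3.2}

In this subsection a numerical subscript on $\varphi$, $h$ or $\nu$ denotes the
homogeneous Taylor term of that degree. We write
$\cD_0=\partial_j\partial_{\bar j}$ for the flat operator, and curvatures are
evaluated at $x$.

\head{Bochner coordinates.}
We may assume that $\varphi_3=0$ and $h_1=0$, that $\varphi_4$ has bidegree $(2,2)$,
and that $h_2$ has bidegree $(1,1)$. Indeed, holomorphic changes of frame remove the
purely holomorphic and antiholomorphic terms of degree at most $4$ from $\varphi$,
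and those of degree $1$ and $2$ from $h$. The remaining unwanted terms of $\varphi$
have the form $2\operatorname{Re}(\bar z_j\kappa_j(z))$, with $\kappa_j$ holomorphic
of order at least $2$. They disappear in the coordinates $z_j+\kappa_j(z)$.

In such a chart,
\begin{equation}\label{e:taylor}
\begin{gathered}
\varphi_4=-\tfrac14R_{j\bar kl\bar m}z_j\bar z_kz_l\bar z_m,\qquad
h_2=-F_{j\bar k}z_j\bar z_k,\qquad\nu_2=-\rho_{j\bar k}z_j\bar z_k,\\
\nu_4=\cD_0\varphi_6
-\tfrac12(\partial_j\partial_{\bar k}\varphi_4)(\partial_k\partial_{\bar j}\varphi_4).
\end{gathered}
\end{equation}
The inverse metric is
$g^{j\bar k}=\delta_{jk}+R_{k\bar jl\bar m}z_l\bar z_m+O(|z|^3)$. Near $x$ we have
$\sigma=-g^{j\bar k}\partial_j\partial_{\bar k}\nu$ and
$F=-g^{j\bar k}\partial_{\bar k}(h^{-1}\partial_jh)$, where
$h^{-1}\partial_jh=\partial_jh-h_2\partial_jh_2+O(|z|^4)$. At $x$ the operator $\cD$
agrees with $\cD_0$. Applying it to these two formulas gives
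\begin{equation}\label{e:lap}
\cD\sigma=-\cD_0^2\nu_4+|\rho|^2,\qquad
\cD F=-\cD_0^2h_4+F^2+F_{j\bar k}F_{k\bar j}+\rho_{j\bar k}F_{k\bar j}.
\end{equation}

\head{The Gaussian integral.}
Put $\ell_2=\nu_2-\varphi_4$ and $\ell_4=\nu_4-\varphi_6$. By \eqref{e:W},
\[
W_1=0,\qquad W_2=h_2+\ell_2,\qquad W_4=h_4+h_2\ell_2+\tfrac12\ell_2^2+\ell_4 .
\]
Every monomial of $W_2$ has equal degrees in $\zeta$ and $\bar\zeta$, so $\Pi W_2$ is
the constant $\mI(W_2)$. The recursion \eqref{e:Q} therefore gives $Q_1=0$ and
\begin{equation}\label{e:Q24}
Q_2=-\mI(W_2),\qquad Q_4(0)=\mI(W_2)^2-\mI(W_4).
\end{equation}

For $G$ homogeneous of degree $2k$ we have $\mI(G)=\cD_0^kG/k!$. Equivalently, one
sums over all ways of pairing the factors $\zeta$ with the factors $\bar\zeta$. From
\eqref{e:taylor} we get $\mI(h_2)=-F$ and $\mI(\ell_2)=-\sigma+\frac12\sigma$. Hence
$Q_2=\frac12\sigma+F$, which is the first formula of \eqref{e:beta}.

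The products occurring in $W_4$ give
\begin{align*}
\mI(h_2\ell_2)&=\big(\sigma F+\rho_{j\bar k}F_{k\bar j}\big)
-\big(\tfrac12\sigma F+\rho_{j\bar k}F_{k\bar j}\big)=\tfrac12\sigma F,\\
\mI(\ell_2^2)&=\big(\sigma^2+|\rho|^2\big)-2\big(\tfrac12\sigma^2+|\rho|^2\big)
+\big(\tfrac14\sigma^2+|\rho|^2+\tfrac14|R|^2\big)=\tfrac14\big(\sigma^2+|R|^2\big).
\end{align*}
The last bracket is $\mI(\varphi_4^2)$. Of its $24$ pairings, $4$ give $\sigma^2$,
$16$ give $|\rho|^2$ and $4$ give $|R|^2$. For the other terms, \eqref{e:lap} and
\eqref{e:taylor} yield
\begin{gather*}
\mI(h_4)=\tfrac12\big(F^2+S_{j\bar k}F_{k\bar j}-\cD F\big),\qquad
\mI(\nu_4)=\tfrac12\big(|\rho|^2-\cD\sigma\big),\\
\mI(\varphi_6)=\tfrac13\mI(\cD_0\varphi_6)
=\tfrac13\mI(\nu_4)+\tfrac16\big(|\rho|^2+|R|^2\big).
\end{gather*}
Thus $\mI(\ell_4)=\frac16(|\rho|^2-|R|^2)-\frac13\cD\sigma$. Adding up,
\[
\mI(W_4)=\tfrac12\big(\tfrac12\sigma+F\big)^2+\tfrac12S_{j\bar k}F_{k\bar j}
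-\tfrac1{24}\big(|R|^2-4|\rho|^2\big)-\cD\big(\tfrac13\sigma+\tfrac12F\big).
\]
By \eqref{e:Q24}, $Q_4(0)$ is given by the second formula of \eqref{e:beta}. This
finishes the proof of Theorem \ref{t:berg}.\qed

\begin{rem}
As a check, take $X=\C\mathbb P^n$, $L=\mathscr O(1)$ and $E=\C$. Here
$\sigma=2\pi n(n+1)$, $|\rho|^2=4\pi^2n(n+1)^2$ and $|R|^2=8\pi^2n(n+1)$. Then
\eqref{e:beta} gives $\bb_1=\frac12n(n+1)$ and $\bb_2=\frac1{24}(n-1)n(n+1)(3n+2)$.
This agrees with the exact value $P_p(x,x)=(p+1)\cdots(p+n)$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The first coefficients of the three expansions}\label{s4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Apply Lemma \ref{l:diag} first to $A_p=P_p$, using Theorem \ref{t:berg}, and then to
$A_p=T_{g,p}$. This proves that the expansions in Theorems \ref{t:1} and \ref{t:2}
exist. With $\beta_{r,f}=(2\pi)^r\bb_{r,f}$ and $\beta_{r,f,g}=(2\pi)^r\bb_{r,f,g}$,
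it also gives
\begin{equation}\label{e:master}
\beta_{r,f}=\sum_{i=0}^r\mT_i(f)\,\beta_{r-i},\qquad
\beta_{r,f,g}=\sum_{i=0}^r\mT_i(f)\,\beta_{r-i,g}
\end{equation}
for all $r$ and all $f,g\in\cC^\infty(X,\End(E))$. In particular $\bb_{0,f}=f$ and
$\bb_{0,f,g}=fg$. It remains to substitute \eqref{e:T12}.

\subsection{The kernel of $T_{f,p}$: proof of Theorem \ref{t:1}}

By \eqref{e:master} and \eqref{e:dict},
\[
\beta_{1,f}=f\beta_1+\cD f=\tfrac12\sigma f+\tfrac12(Ff+fF)-\tfrac12\Delta^Ef,
\]
which is \eqref{e:b1f}.

Now let $f$ be scalar, and put $H_{j\bar k}=F_{j\bar k}+\frac12\rho_{j\bar k}$. By
\eqref{e:bianchi}, $\nabla_kH_{j\bar k}=\nabla_j\beta_1$. Using \eqref{e:ricci}, we
find
\begin{align*}
\mT_2(f)1&=\nabla_k\big(\tfrac12(\cD f)_{\bar k}-H_{j\bar k}f_{\bar j}\big)
=\tfrac12\cD^2f-f_{\bar j}\nabla_j\beta_1-H_{j\bar k}f_{k\bar j},\\
\mT_1(f)\beta_1&=(\cD f)\beta_1+f_{\bar j}\nabla_j\beta_1 .
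\end{align*}
Therefore
\[
\beta_{2,f}=f\beta_2+\tfrac12\cD^2f+(\cD f)\beta_1
-\big(F_{j\bar k}+\tfrac12\rho_{j\bar k}\big)f_{k\bar j}.
\]
After division by $4$, the dictionary \eqref{e:dict} turns this into the first two
lines of \eqref{e:b2f}. We saw in Section \ref{s1} that the third line vanishes.\qed

\subsection{The composition $T_{f,p}T_{g,p}$: proofs of Theorems \ref{t:2} and \ref{t:3}}

\begin{proof}[Proof of Theorem \ref{t:2}]
By \eqref{e:master},
\[
\beta_{1,f,g}=f\beta_{1,g}+\nabla_k(f_{\bar k}g)
=fg\beta_1+f\,\cD g+(\cD f)g+f_{\bar k}g_k .
\]
Substituting $\cD=-\frac12\Delta^E+\frac12[F,\cdot\,]$ and using
$f[F,g]+[F,f]g=[F,fg]$, we obtain \eqref{e:b1fg}.

For scalar $f,g$, the Leibniz rule and \eqref{e:ricci} give
\begin{align*}
\mT_1(f)\beta_{1,g}&=g\,\mT_1(f)\beta_1+f_{\bar k}g_k\,\beta_1+(\cD f)(\cD g)
+f_{\bar k}(\cD g)_k,\\
\mT_2(f)g&=g\,\mT_2(f)1+\big((\cD f)_{\bar k}-F_{j\bar k}f_{\bar j}\big)g_k
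+\tfrac12f_{\bar j\bar k}g_{jk}.
\end{align*}
The first terms on the right add up to $g(\beta_{2,f}-f\beta_2)$. Hence
\begin{align*}
\beta_{2,f,g}={}&f\beta_{2,g}+g\beta_{2,f}-fg\beta_2+f_{\bar k}(\cD g)_k
+(\cD f)_{\bar k}g_k+f_{\bar k}g_k\,\beta_1\\
&-F_{j\bar k}f_{\bar j}g_k+(\cD f)(\cD g)+\tfrac12f_{\bar j\bar k}g_{jk}.
\end{align*}
Divided by $4\pi^2$, this is \eqref{e:b2fg}, term by term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
For every $(0,1)$-form $\eta$ we have $P_p(\nabla_j\eta_{\bar j})=-P_p\db^*\eta=0$.
Using this $m$ times,
\[
P_p\,f\,\nabla_{j_1}\cdots\nabla_{j_m}\big(a_{\bar j_1\dots\bar j_m}s\big)
=(-1)^mP_p\big(f_{j_1\dots j_m}a_{\bar j_1\dots\bar j_m}s\big).
\]
Let $a^{r,m}$ be the tensors attached to $g$ in \eqref{e:Tr}. Define $C_0(f,g)=fg$
and
\[
C_r(f,g)=(2\pi)^{-r}\sum_{m=1}^r(-1)^mf_{j_1\dots j_m}\,
a^{r,m}_{\bar j_1\dots\bar j_m}\qquad(r\geqslant1).
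\]
These are bidifferential operators. Applying $P_pf$ to the section estimated in
\eqref{e:diff}, we get
\[
\Big\|T_{f,p}T_{g,p}-\sum_{r=0}^Np^{-r}T_{C_r(f,g),p}\Big\|=O\big(p^{(n-N)/2}\big).
\]
Take $N=n+2k+2$. A Toeplitz operator is bounded by the supremum of its symbol, so the
terms with $k<r\leqslant N$ are $O(p^{-k-1})$. This proves \eqref{e:prod}.

From \eqref{e:T12} we read off, for all $f,g\in\cC^\infty(X,\End(E))$,
\[
C_1(f,g)=-\frac1{2\pi}f_kg_{\bar k},\qquad
C_2(f,g)=\frac1{8\pi^2}f_{jk}g_{\bar j\bar k}
+\frac1{4\pi^2}f_k\big(\rho_{j\bar k}+F_{j\bar k}\big)g_{\bar j}.
\]
These give the first formula of \eqref{e:C12} and, for scalar symbols, \eqref{e:C2}.

Finally, by Lemma \ref{l:cauchy}, the operator in \eqref{e:prod} with $k=2$ has
kernel $O(p^{n-3})$ on the diagonal. Comparing the coefficients of $p^{n-2}$, we get
$\bb_{2,f,g}=\bb_{2,fg}+\bb_{1,C_1(f,g)}+C_2(f,g)$. This is the second formula of
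\eqref{e:C12}.
\end{proof}

\end{document}
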